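\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}_2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xor}{\mathcal{X}_{\mathrm{or}}}
\newcommand{\For}{F_{\mathrm{or}}}
\newcommand{\Khor}{\mathrm{Kh}_{\mathrm{or}}}
\newcommand{\CKhor}{\mathrm{CKh}_{\mathrm{or}}}

\title[Invariance of the $\gl$ Khovanov homotopy type]{A short proof of invariance for the $\gl$ Khovanov homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

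\begin{document}

\begin{abstract}
Krushkal and Wedrich refined Blanchet's oriented model of Khovanov homology to a stable homotopy type. We give a short proof of their theorem. The signs are controlled by treating each web space as a cyclic module over the ring of dots. The third Reidemeister move is handled by placing its two sides in the cube of a single four-crossing braid.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov's link homology \cite{Kh} is computed from a cube of resolutions whose edge maps have coefficients $0$ and $1$ in a preferred basis. Lipshitz and Sarkar \cite{LS} used this basis to build a spectrum $\X(L)$, and Lawson--Lipshitz--Sarkar \cite{LLS1,LLS2} recast the construction in terms of the Burnside category. Blanchet \cite{Bl} described another cube, made of $\gl$ webs and foams, whose homology is strictly functorial under link cobordisms. Its edge maps have coefficients of both signs.

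Using the signed Burnside category of Sarkar--Scaduto--Stoffregen \cite{SSS}, Krushkal and Wedrich associated to Blanchet's cube a spectrum $\Xor(L)=\bigvee_j\Xor^j(L)$. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.1]{KW}.

\begin{theorem}\label{thm:main}
For an oriented link diagram $L$, the spectra $\Xor^j(L)$ depend, up to stable homotopy equivalence, only on the isotopy class of the link. Moreover, $\widetilde H^i(\Xor^j(L))$ is isomorphic to Blanchet's group $\Khor^{i,j}(L)$.
\end{theorem}

There are two things to prove: the signs in Blanchet's cube are coherent enough for $\Xor(L)$ to be defined, and the result is unchanged by Reidemeister moves. In \cite{KW} the first rests on a generalized neck-cutting procedure and on the theorem of Beliakova--Hogancamp--Putyra--Wehrli \cite{BHPW} that a foam is determined up to sign by its boundary and its underlying surface. The second is obtained by lifting the cancellations of \cite[Section 6]{LS}. For the third move these take place among the $64$ resolutions of a six-crossing braid. One can also deduce invariance from the equivalence $\Xor(L)\simeq\X(L)$ of \cite[Section 4.5]{KW}, but that route depends on \cite{BHPW} and on the same cancellations. We replace both steps.
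\begin{itemize}
\item Each web space is generated under the action of dots by one element, so an edge map is determined by one value. A single local identity forces that value to be Khovanov's, up to sign (Proposition~\ref{prop:edge}). No general foam has to be simplified.
\item The cube of $\sigma_1\sigma_2\sigma_1\sigma_2$ has the cubes of $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ as faces. One quotient of its complex reduces to either face by four cancellations (Proposition~\ref{prop:R}).
\end{itemize}
We quote only foundations that \cite{KW} also takes as given: Blanchet's local relations, the existence of the Khovanov Burnside functor, and the realization of Burnside functors as spectra. We use neither the comparison theorem of \cite{BHPW} nor the invariance of $\X(L)$ or of any link homology.

Several ingredients have earlier sources. The checkerboard signs on dots are the flows of \cite{KW}, and webs are simplified by similar local moves in \cite{Bl,QW,KW}. The identity in Lemma~\ref{lem:zip}(i) is the foam version of one due to Khovanov--Rozansky \cite{KR}. Hughes \cite{Hu} used generators of cyclic modules, and explicit computations with matrix factorizations, to compare their theory with Khovanov's over $\mathbb Q$. Removing edge signs by a coboundary is an argument from \cite{ORS}, which is also used in \cite{BHPW}. Our treatment of the first two Reidemeister moves is the standard one \cite{BN,LS}. We do not know of an earlier use of the four-crossing argument for the third.

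\section{Webs, foams and Blanchet's complex}\label{sec:foams}

A \emph{web} is a closed oriented trivalent graph in $\R^2$, possibly with circle components, whose edges are labelled $1$ or $2$. Each vertex is either a \emph{merge} of two $1$-edges into a $2$-edge or a \emph{split} of a $2$-edge into two $1$-edges. A \emph{foam} is a cobordism between webs in $\R^2\times[0,1]$. It consists of oriented facets labelled $1$ or $2$, with two $1$-facets and one $2$-facet meeting along each seam, and its $1$-facets may carry dots. Erasing everything labelled $2$ turns a web $W$ into a union of circles $c(W)$, and a foam $G$ into a surface $c(G)$. The degree of $G$ is $\chi(c(G))-2\#\mathrm{dots}$.

Blanchet's theory \cite[Sections 1, 2]{Bl} is a functor $V$ from webs and foams to graded abelian groups, with $V(\emptyset)=\Z$. In \cite[Section 2]{KW} the \emph{web space} $V(W)$ is written $\operatorname{HOM}(\emptyset,W)$. All we need to know about $V$ is that it respects isotopy and the following local relations. The signs written $\pm$ depend on orientations and will not matter.
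\begin{enumerate}
\item[(F1)] A $1$-labelled sphere is $0$ if undotted and $1$ if it has one dot. Two dots on a facet give $0$. A $1$-labelled neck equals the sum of the two foams obtained by compressing it and dotting one of the two new disks.
\item[(F2)] A $2$-labelled sphere is $-1$. Compressing a $2$-labelled neck multiplies a foam by $-1$.
\item[(F3)] A theta foam (three disks with common boundary) with $\alpha,\beta\in\{0,1\}$ dots on its two $1$-facets has value $\theta(\alpha,\beta)=\pm(\alpha-\beta)$, the sign being independent of $\alpha,\beta$.
\item[(F4)] Moving a dot across a seam multiplies a foam by $-1$.
\end{enumerate}
The \emph{pinch} of a digon is the foam that collapses the digon to a single edge and then opens it again.
\begin{enumerate}
\item[(F5)] The identity of a digon with sides labelled $1,2$ is $\pm$ its pinch.
\item[(F6)] The identity of a digon with sides labelled $1,1$ is $\pm(G'-G'')$. Here $G'$ is the pinch with a dot on one side of the upper digon, and $G''$ is the pinch with a dot on the other side of the lower digon.
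\end{enumerate}

Let $L$ be an oriented link diagram with $n$ ordered crossings, $n_+$ of them positive and $n_-$ negative. Each crossing can be replaced by either web in Figure~\ref{fig:zip}(i). The parallel strands are the $0$-resolution of a positive crossing and the $1$-resolution of a negative one. This gives webs $W_v$ for $v\in\{0,1\}^n$, and $c(W_v)$ is the usual Kauffman resolution $L_v$. The zip and unzip foams make the groups $V(W_v)$ into a commutative cube. Its total complex is $\CKhor(L)$, and the homology of this complex is $\Khor(L)$. The summand $V(W_v)$ lies in homological degree $|v|-n_-$, where $|v|=\sum v_i$, and its quantum degree is the foam degree plus $|v|+n_+-2n_-$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,>=stealth,one/.style={very thick},two/.style={double,double distance=1.2pt}]
\node at (-1.1,1) {(i)};
\draw[one,->] (0,0) node[below]{$p$} -- (0,2);
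\draw[one,->] (1,0) -- (1,2) node[above]{$q$};
\draw[->] (1.6,1.15) -- node[above]{$Z$} (2.9,1.15);
\draw[<-] (1.6,.85) -- node[below]{$U$} (2.9,.85);
\draw[one] (3.5,0) node[below]{$p$} -- (4,.6) -- (4.5,0);
\draw[two] (4,.6) -- (4,1.4);
\draw[one,->] (4,1.4) -- (3.5,2);
\draw[one,->] (4,1.4) -- (4.5,2) node[above]{$q$};
\begin{scope}[xshift=9cm]
\node at (-1.1,1) {(ii)};
\draw[two,->] (0,0) -- (0,2);
\draw[one,<-] (1,0) -- (1,2);
\draw[->] (1.6,1.15) -- node[above]{$Z$} (2.9,1.15);
\draw[<-] (1.6,.85) -- node[below]{$U$} (2.9,.85);
\draw[two] (3.5,0) -- (4,.6);
\draw[two,->] (4,1.4) -- (3.5,2);
\draw[one,<-] (4.5,0) -- (4,.6) -- (4,1.4) -- (4.5,2);
\end{scope}
\end{tikzpicture}
\caption{The zip $Z$ glues two strands along an interval, and the unzip $U$ separates them. Doubled edges have label $2$.}
\label{fig:zip}
\end{figure}

\section{Generators for web spaces}\label{sec:gen}

This section constructs bases of the web spaces and computes the edge maps of Blanchet's cube in these bases. For a point $p$ on a $1$-edge of $W$, let $\bullet_p$ be the endomorphism of $V(W)$ given by the identity foam with a dot over $p$.

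\subsection{Construction of generators}

\begin{lemma}\label{lem:zip}
Let $Z$ and $U$ be as in Figure~\ref{fig:zip}. Each of $UZ$ and $ZU$ equals
\[
\pm(\bullet_p-\bullet_q)\ \text{ in case \textup{(i)}},\qquad \pm\,\mathrm{id}\ \text{ in case \textup{(ii)}}.
\]
\end{lemma}

\begin{proof}
The foam $UZ$ consists of two sheets glued along a disk. Compress each sheet along a circle parallel to the seam, using (F1) or (F2). This leaves the identity foam and a separate theta foam. By (F3), the result in case (i) is
\[
\sum_{\alpha,\beta\in\{0,1\}}\theta(\alpha,\beta)\,{\bullet_p^{1-\alpha}}\,{\bullet_q^{1-\beta}}=\pm(\bullet_p-\bullet_q).
\]
In case (ii) there are two terms. The one with an undotted theta foam vanishes, and the other is $\pm\,\mathrm{id}$.

The foam $ZU$ consists of two sheets glued along two half-disks, one at the bottom and one at the top. The vertical plane that perpendicularly bisects the glued interval meets it in a digon, with one side on each sheet. Replacing a product neighbourhood of this digon by its pinch joins the two half-disks, and so produces the identity foam. Now (F5) settles case (ii). In case (i), the dots in (F6) lie on different sheets and on different sides of the plane, that is, at diagonally opposite ends. By (F4), either diagonal gives $\pm(\bullet_p-\bullet_q)$.
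\end{proof}

\begin{proposition}\label{prop:free}
Let $W$ be a web, and choose points $p_1,\dots,p_k$ away from the vertices, one on each circle of $c(W)$. There is an element $g\in V(W)$ of degree $k$ such that the elements $\big(\prod_{i\in I}\bullet_{p_i}\big)g$, for $I\subset\{1,\dots,k\}$, form a basis of $V(W)$.
\end{proposition}

\begin{proof}
By (F4) the choice of points is irrelevant. Suppose first that $W$ has no vertices. For $W=\emptyset$ take $g=1$. Otherwise let $W'$ be $W$ with an innermost circle removed. If that circle has label $1$, the undotted and dotted cups give an isomorphism $V(W')\oplus V(W')\to V(W)$ by (F1). If it has label $2$, the cup is an isomorphism by (F2). In both cases the undotted cup takes an element $g$ for $W'$ to one for $W$.

We continue by induction on the number of vertices. Among the circles of $c(W)$ that contain vertices, let $C$ be an innermost one. A $2$-edge that meets $C$ from the inside has both ends on $C$, and it runs from a merge to a split. Merges and splits alternate along $C$. If the $2$-edges were attached alternately inside and outside, the inside ones would meet $C$ only in merges or only in splits, which is impossible. So two consecutive vertices of $C$ have their $2$-edges on the same side.

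Near the edge joining these vertices, $W$ is the zipped web of Figure~\ref{fig:zip}(ii), up to reversing all orientations. Let $W'$ be the unzipped web, which has two fewer vertices. By Lemma~\ref{lem:zip}, $Z\colon V(W')\to V(W)$ is an isomorphism. It has degree $0$ because $c(Z)$ is a product, and it commutes with the $\bullet_{p_i}$ if the points are chosen outside the picture. The claim for $W$ follows from that for $W'$.
\end{proof}

Now colour the regions of the diagram $L$ in checkerboard fashion, with the unbounded region white. An \emph{arc} of $L$ is a segment between crossings or a component without crossings. Let $P$ be the polynomial ring over $\Z$ with one variable $x_p$ for each arc $p$. It acts on every $V(W_v)$ by
\[
x_p=\begin{cases}+\bullet_p&\text{if the region to the left of $p$ is white,}\\-\bullet_p&\text{otherwise.}\end{cases}
\]
Zips and unzips at crossings are $P$-linear, since dots can be placed away from the crossings.

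At a crossing with both strands pointing up, the two left arcs receive one sign and the two right arcs receive the other. Together with (F4), this shows that the action of $x_p$ on $V(W_v)$ depends only on the circle of $L_v$ containing $p$. Hence $P$ acts through its quotient
\[
A_v=\Z[x_C : C\text{ a circle of }L_v]/(x_C^2),
\]
and Proposition~\ref{prop:free} says that $V(W_v)$ is a free $A_v$-module of rank one. The same pattern of signs turns Lemma~\ref{lem:zip}(i) into
\begin{equation}\label{eq:key}
UZ=\pm(x_p+x_q),\qquad ZU=\pm(x_p+x_q).
\end{equation}

\begin{definition}\label{def:basis}
For each $v$ choose a homogeneous generator $g_v$ of the $A_v$-module $V(W_v)$. It spans the part of top degree, so it is unique up to sign. The \emph{standard basis} of $V(W_v)$ consists of the elements $mg_v$, where $m$ runs over the nonzero monomials of $A_v$.
\end{definition}

\begin{remark}\label{rem:same}
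The basis of \cite[Definition 3.7]{KW} consists of one undotted foam together with its dotted versions, signed by the same checkerboard rule. It is therefore the standard basis for a particular choice of the $g_v$. Everything below holds for every choice.
\end{remark}

\subsection{Action of zips and unzips on generators}

Khovanov's commutative cube has the groups $A_v$ at its vertices, and the monomials are its preferred basis. Its edge maps are $P$-linear: a merge sends $1$ to $1$, and a split into circles $C,C'$ sends $1$ to $x_C+x_{C'}$. We identify $A_v$ with $V(W_v)$ by $m\mapsto mg_v$. This preserves both gradings.

\begin{proposition}\label{prop:edge}
There are signs $\zeta_v\in\{\pm1\}$ such that on each edge $v\to u$ of the cube, Blanchet's map is $\zeta_u\zeta_v$ times Khovanov's map.
\end{proposition}

\begin{proof}
Name the ends of an edge $w,w'$ so that $L_w$ has $k+1$ circles and $L_{w'}$ has $k$. Let
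\[
\mu\colon V(W_w)\to V(W_{w'}),\qquad \delta\colon V(W_{w'})\to V(W_w)
\]
be the zip and the unzip at that crossing, in the appropriate order. One of them is Blanchet's edge map. Since $\mu$ has degree $-1$, the element $\mu(g_w)$ has degree $k$, so it equals $rg_{w'}$ for some $r\in\Z$. By \eqref{eq:key},
\[
r\,\delta(g_{w'})=\pm(x_p+x_q)g_w .
\]
The diagonally opposite arcs $p,q$ lie on the two different circles of $L_w$ that meet the crossing, so $x_pg_w$ and $x_qg_w$ are distinct basis elements. Hence $r=\pm1$ and $\delta(g_{w'})=\pm(x_p+x_q)g_w$. By $P$-linearity, $\mu$ and $\delta$ are Khovanov's merge and split, each up to one overall sign.

This assigns a sign to every edge. A composite of two consecutive Khovanov maps is nonzero: the first sends $1$ to $1$ or to $x_C+x_{C'}$, a merge kills neither element, and a split is injective. Since both cubes commute and the groups are torsion free, the four signs around each square have product $1$. They thus form a cellular $1$-cocycle on $[0,1]^n$ with values in $\{\pm1\}$. As the cube is contractible, this is the coboundary of some $\zeta$.
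\end{proof}

\section{The homotopy type and its invariance}\label{sec:homotopy}

\subsection{Burnside functors and their realizations}

A \emph{signed correspondence} from $X$ to $Y$ is a finite set with a source map $s$ to $X$, a target map $t$ to $Y$, and a sign map to $\{\pm1\}$. Correspondences are composed by fibre product, and signs multiply. A \emph{signed Burnside functor} $F$ on the cube consists of finite sets $F(v)$, signed correspondences $F(u,v)$ from $F(u)$ to $F(v)$ for $u>v$, and associative isomorphisms $F(v,w)\circ F(u,v)\cong F(u,w)$. It is determined up to isomorphism by its data on vertices, edges and square faces \cite[Lemma 3.2]{SSS}. We call it \emph{unsigned} if all signs are $+1$.

Counting the elements of the edge correspondences with signs gives maps $\Z\langle F(v)\rangle\to\Z\langle F(u)\rangle$, which form a commutative cube. Let $C(F)$ be its total cochain complex. The elements of $\coprod_vF(v)$ are the \emph{generators} of $F$. We use the following three facts.

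\begin{enumerate}
\item[(B1)] (\cite[Section 5]{LLS2}, \cite[Section 4]{SSS}.) For large $N$, the functor $F$ has a \emph{box refinement}. This is a homotopy coherent cube of spaces, whose space at $v$ is a wedge of spheres $[0,1]^N/\partial$ indexed by $F(v)$. Each map from $u$ to $v$, including those in the coherence homotopies, is given by disjoint boxes $B_\gamma$, $\gamma\in F(u,v)$, with $B_\gamma$ in the sphere of $s(\gamma)$. The map collapses the complement of the boxes and rescales $B_\gamma$ onto the sphere of $t(\gamma)$, followed by the reflection $\rho$ in the first coordinate if $\gamma$ is negative.

The iterated mapping cone of this cube, desuspended $N$ times, is a finite CW spectrum $|F|$ with reduced cellular cochain complex $C(F)$. Its stable homotopy type depends only on the isomorphism class of $F$.

\item[(B2)] (\cite{LLS1}.) Permuting the coordinates of the cube does not change $|F|$. If an unsigned $F$ is empty outside a face with least vertex $w$, then $|F|$ is equivalent to the $|w|$-fold suspension of the realization of its restriction to that face.

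\item[(B3)] (\cite[Proposition 6.1]{LLS1}.) An unoriented link diagram $D$ has an unsigned functor $F_D$, in which $F_D(v)$ is the set of nonzero monomials of $A_v$ and the edge correspondences are the sets of nonzero matrix entries of Khovanov's maps. The isomorphism on a square face is forced, except when one circle splits and then merges again. There it is the \emph{ladybug matching}, which depends only on the planar isotopy class of that circle with its two surgery arcs.
\end{enumerate}

By definition $\X(L)=\Sigma^{-n_-}|F_L|$. The functor $F_L$ is a disjoint union over quantum degrees, so $\X(L)=\bigvee_j\X^j(L)$. All constructions below are carried out in each quantum degree separately.

\subsection{The construction of $\Xor(L)$ and its relation to $\X(L)$}

The functor $\For$ of \cite[Sections 4.1, 4.2]{KW} is prescribed by the following data. The set $\For(v)$ is the standard basis of $V(W_v)$. An edge correspondence is the set of nonzero matrix entries of Blanchet's edge map, with their signs. On a square face one takes the forced isomorphism or the ladybug matching of the $1$-labelled curves. Then
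\[
\Xor(L)=\Sigma^{-n_-}|\For|.
\]

\begin{proposition}\label{prop:compare}
These data define a signed Burnside functor, and $\Xor^j(L)\simeq\X^j(L)$ for all $j$.
\end{proposition}

\begin{proof}
Take $\zeta$ from Proposition~\ref{prop:edge}. For all $u>v$, give every element of $F_L(u,v)$ the sign $\zeta_u\zeta_v$. Since $(\zeta_u\zeta_v)(\zeta_v\zeta_w)=\zeta_u\zeta_w$, the structure isomorphisms of $F_L$ preserve signs, and we obtain a signed functor. By Proposition~\ref{prop:edge} it has the prescribed data, so it is $\For$.

Choose a box refinement of $F_L$. Let $R_v$ be the involution of its space at $v$ that is the identity if $\zeta_v=1$, and is $\rho$ on every sphere if $\zeta_v=-1$. Replace each map $f$ from $u$ to $v$ by $R_vfR_u$. This gives an isomorphic homotopy coherent cube, with a homeomorphic iterated mapping cone. If $\iota_B\colon B\to[0,1]^N$ denotes rescaling, then $\iota_B\circ\rho=\rho\circ\iota_{\rho(B)}$. So $R_vfR_u$ is given by the boxes $R_u(B_\gamma)$, followed by a reflection exactly when $\zeta_u\zeta_v=-1$. The new cube is therefore a box refinement of $\For$.
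\end{proof}

\subsection{Invariance under Reidemeister moves}

From now on all functors are unsigned. Let $T$ be the set of generators of such a functor, and write $|T|$ for its realization. A subset $S\subset T$ is \emph{closed} if it spans a subcomplex. The following cancellation principle is the one used in \cite{LS,LLS1}.

\begin{lemma}\label{lem:cancel}
If $S$ is closed, the functor restricts to $S$ and to $T\setminus S$. If either restriction has an acyclic complex, then $|T|$ is equivalent to the realization of the other.
\end{lemma}

\begin{proof}
Since there are no signs, an element of a correspondence with target in $S$ has its source in $S$. So a chain of such elements with both ends in $S$, or both ends in $T\setminus S$, stays in that set, and both restrictions are functors. In a box refinement, the spheres indexed by $T\setminus S$ form a subdiagram that refines one restriction, and the quotient diagram refines the other. This gives a cofibre sequence $|T\setminus S|\to|T|\to|S|$. A finite spectrum with zero integral cohomology is contractible.
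\end{proof}

Consider a disk containing some of the crossings of a diagram $D$. We name a resolution of these crossings by listing those that are $1$-resolved. In the cases below, each such resolution $w$ has at most one \emph{small circle}, meaning a circle inside the disk. If it has none, the generators of $F_D$ lying over $w$ form one \emph{block}, also denoted $w$. If it has one, they form two blocks $w_x$ and $w_1$, according to whether or not the monomial contains the variable of the small circle. An edge map whose surgery does not touch the small circle preserves this subscript. In particular, the crossings outside the disk preserve blocks.

Let $w'$ be obtained from $w$ by changing one $0$-resolution to a $1$-resolution. We call
\begin{itemize}
\item $(w_1,w')$ a \emph{pair} if the change merges the small circle into another circle;
\item $(w,w'_x)$ a \emph{pair} if the change splits off the small circle.
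\end{itemize}
In both cases the component of the differential from the first block to the second is, up to signs, a bijection of generators. The complex on a pair is then the cone of an isomorphism. By Lemma~\ref{lem:cancel}, \emph{a pair may be deleted whenever it, or its complement, is closed among the generators that remain.}

\begin{proposition}\label{prop:R}
If $L$ and $L'$ differ by a Reidemeister move, then $\X^j(L)\simeq\X^j(L')$ for all $j$.
\end{proposition}

\begin{proof}
\emph{The first two moves.} Let $L$ be the diagram with more crossings.

A positive kink with crossing $a$ has blocks $\emptyset_1,\emptyset_x,a$. The pair $(\emptyset_1,a)$ is closed, and deleting it leaves $\emptyset_x$. A negative kink has blocks $\emptyset,a_1,a_x$. The pair $(\emptyset,a_x)$ has closed complement, and deleting it leaves $a_1$.

For the second move, name the crossings so that the resolution $a$ has a small circle and the resolution $b$ is $L'$. Delete the closed pair $(a_1,ab)$. Then delete $(\emptyset,a_x)$, whose complement $b$ is now closed.

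In each case one block survives. The functor on it is $F_{L'}$, placed on a face of the cube, because a small circle with a fixed label affects neither the edge correspondences nor the ladybug matchings of the outside crossings. The gradings of a surviving generator differ from those of the corresponding generator for $L'$ as follows.
\[
\begin{array}{l|cccc}
 & |v| & n_+ & n_- & \text{degree of the small circle}\\\hline
\text{positive kink} & 0&1&0&-1\\
\text{negative kink} & 1&0&1&+1\\
\text{second move} & 1&1&1&0
\end{array}
\]
So the quantum degrees agree, and the suspension in (B2) cancels the change in $n_-$.

\smallskip
\emph{The third move.} Ignoring orientations, the two sides of any third move can be drawn as three-strand braid words that are equal in the braid group. Given the second move, it therefore suffices to treat the case in which $L$ contains $\sigma_1\sigma_2\sigma_1$ and $L'$ contains $\sigma_2\sigma_1\sigma_2$, with arbitrary orientations. Here the $0$-resolution of $\sigma_i$ is the trivial braid and its $1$-resolution is the cap--cup tangle $e_i$.

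Let $D$ be the unoriented diagram with $\sigma_1\sigma_2\sigma_1\sigma_2$ in the same place, and call these four crossings $a,b,c,d$, as in Figure~\ref{fig:braid}. The blocks of $F_D$ that do not involve $d$ form $F_L$, and those that do not involve $a$ form $F_{L'}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=.7]
\foreach \x/\y/\z/\lab in {0/0/2/a,1/1/0/b,2/0/2/c,3/1/0/d}{
 \draw[very thick] (\x,\z) -- (\x+1,\z);
 \draw[very thick] (\x,\y) to[out=0,in=180] (\x+1,\y+1);
 \fill[white] (\x+.5,\y+.5) circle (.18);
 \draw[very thick] (\x,\y+1) to[out=0,in=180] (\x+1,\y);
 \node[anchor=base] at (\x+.5,-.8) {$\lab$};
 \node[anchor=base] at (\x+6.5,-.8) {$\lab$};
}
\begin{scope}[xshift=6cm,very thick]
\draw (0,0)--(4,0);
\draw (0,1)--(1,1) to[out=0,in=0] (1,2)--(0,2);
\draw (2,1)--(3,1) to[out=0,in=0] (3,2)--(2,2) to[out=180,in=180] (2,1);
\draw (4,1) to[out=180,in=180] (4,2);
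\end{scope}
\end{tikzpicture}
\caption{The braid $\sigma_1\sigma_2\sigma_1\sigma_2$ and its resolution $bd$.}
\label{fig:braid}
\end{figure}

Exactly four resolutions have a small circle:
\[
ac=e_1e_1,\qquad acd=e_1e_1e_2,\qquad bd=e_2e_2,\qquad abd=e_1e_2e_2 .
\]
The union of the blocks $abd_1$, $acd_1$ and $abcd$ is closed. Let $T$ be its complement, and delete from $T$ the pairs
\[
(bd_1,\,bcd),\qquad (cd,\,acd_x),\qquad (ad,\,abd_x),\qquad (d,\,bd_x)
\]
in this order. We check that each is closed when its turn comes. Three-letter blocks map to no other block of $T$. The block $bd_1$ maps to $bcd$ and to $abd_1$, since $a$ does not touch the small circle, and $abd_1$ is not in $T$. Next, $cd$ maps to blocks over $acd$ and $bcd$, of which only $acd_x$ remains. Then $ad$ maps to blocks over $abd$ and $acd$, of which only $abd_x$ remains. The last pair consists of all remaining blocks that involve $d$.

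What is left is $F_L$, so $|T|\simeq|F_L|$. Rotating the braid by a half turn exchanges $a\leftrightarrow d$ and $b\leftrightarrow c$, and preserves the list of blocks in $T$. The same check therefore allows us to delete instead
\[
(ac_1,\,abc),\qquad (ab,\,abd_x),\qquad (ad,\,acd_x),\qquad (a,\,ac_x),
\]
which leaves $F_{L'}$. Hence $|F_L|\simeq|T|\simeq|F_{L'}|$. These equivalences preserve the quantum degree before its shift by $n_+-2n_-$, and $L$ and $L'$ have the same $n_+$ and $n_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:compare}, $\Xor^j(L)$ is defined and is equivalent to $\X^j(L)$ for every choice of the generators $g_v$, including the one in Remark~\ref{rem:same}. By (B1), (B2) and Proposition~\ref{prop:R}, its stable homotopy type is independent of the box refinement, the order of the crossings and the diagram. Finally, $C(\For)$ shifted down by $n_-$ is $\CKhor(L)$ by construction, so (B1) gives $\widetilde H^i(\Xor^j(L))\cong\Khor^{i,j}(L)$.
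\end{proof}

\end{document}
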